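\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\SP}{\mathit{Sp}}
\newcommand{\sP}{\lie{sp}}
\newcommand{\g}{\lie g}
\newcommand{\m}{\lie m}
\newcommand{\h}{\lie h}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\FCur}{\mathcal R}
\newcommand{\QK}{\mathcal{QK}}
\newcommand{\Nt}{\widetilde\nabla}
\newcommand{\Rt}{\widetilde R}
\newcommand{\Nb}{\overline\nabla}
\newcommand{\Tb}{\overline T}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
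\newcommand{\cyc}{\mathop{\mathfrak S}}

\begin{document}

\title{\bfseries When Intrinsic Torsion Determines the Curvature of an
Almost Quaternion-Hermitian Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent\textbf{Abstract.}
Near each point of an open dense set, an almost quaternion-Hermitian
$4n$-manifold satisfies exactly one of two alternatives. Either its whole
curvature tensor is determined by the intrinsic torsion $\xi$ and the first
$n+1$ derivatives of $\xi$, or the manifold is a twisted product over a
quaternionic K\"ahler manifold or a K\"ahler--Einstein surface, and no number
of derivatives is enough. The order $n+1$ is optimal for every $n\geqslant2$.
Two derivatives give the Ricci curvature wherever $\xi\ne0$, and we find
exactly what they leave undetermined. We also obtain all relations between
$\xi\otimes\xi$ and $\Nt\xi$, and show that they are equivalent to
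$d^2\Omega=0$ precisely when $n\geqslant4$.\par}

{\small\tableofcontents}

\section{Introduction}

For a Riemannian $G$-structure, the intrinsic torsion $\xi$ and its derivative
$\Nt\xi$ under the minimal connection determine the curvature $R$ modulo the
curvature tensors of holonomy $G$, see \cite{Cleyton-S,Bryant}. When the
holonomy condition implies Ricci-flatness, this gives formul\ae\ for the Ricci
tensor. For almost quaternion-Hermitian manifolds, where $G=\SP(n)\SP(1)$, the
undetermined part lies in $\QK=S^4E+\mathbb R$, so even the scalar curvature is
out of reach.

Mart\'\i n Cabrera \& Swann \cite{Cabrera-S} tabulated the contributions of
$\Nt\xi$ and $\xi\otimes\xi$ to the components of $R$. Their theorem omits
$S^4E$, and takes one scalar from the curvature of the bundle of almost complex
structures as additional data. Three columns of their tables also depend on the
formul\ae\ chosen, owing to relations between $\Nt\xi$ and $\xi\otimes\xi$.
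They expected these relations to follow from $d^2\Omega=0$, where $\Omega$ is
the fundamental four-form. Bianchi-type identities for $\xi$ have since been
applied to geometric flows \cite{Fadel-LMS,Fowdar-S}, and Fowdar
\cite{Fowdar} uses them in dimension eight to prove the quaternionic Goldberg
conjecture for non-negative scalar curvature. There too, $S^4E$ has to be
eliminated and the scalar curvature remains a parameter.

The aim of this paper is to decide when the missing components can be recovered
from $\xi$, and with how many derivatives.

We begin at first order. In \S\ref{sec:relations} we find the complete set of
relations between $\Nt\xi$ and $\xi\otimes\xi$. For $n\geqslant4$ it is
equivalent to $d^2\Omega=0$, and for $n=2,3$ we list the relations that this
equation misses (Theorem~\ref{thm:relations}). The expectation of
\cite{Cabrera-S} follows in all dimensions. This is an analogue, one order
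higher, of Swann's theorem that $d\Omega$ determines $\xi$ for $n\geqslant3$
\cite{Swann}. In \S\ref{sec:tensorial} we give statements for the three
ambiguous columns that do not depend on any choice of formula.

Second derivatives are treated in \S\ref{sec:second}. Wherever $\xi\ne0$ they
give a formula for the missing scalar. What they leave undetermined is exactly
$\bigoplus_iS^4E_i$, the sum being over the maximal subspaces $E_i\subset E$
such that $\SP(E_i)$ fixes $\xi$ (Theorem~\ref{thm:second}). For generic $\xi$
this is zero.

One might then hope that higher derivatives determine $R$ on every manifold
that is not quaternionic K\"ahler. The twisted products of
\S\ref{sec:twisted} show that they do not. Our main result,
Theorem~\ref{thm:main}, says that on an open dense set these are the only
exceptions, that otherwise $n+1$ derivatives suffice, and that $n+1$ cannot be
lowered. The argument uses a descending chain of stabilisers, an idea due to
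Singer \cite{Singer}. We end with two rigidity statements.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $n\geqslant2$ and $\V=\mathbb R^{4n}$ is the standard module of
$G=\SP(n)\SP(1)$, identified with its dual. We sum over repeated indices of an
orthonormal basis $e_i$. The algebra $\sP(1)$, and the corresponding bundle
$\mathcal G$, have adapted bases $I,J,K=IJ$. Sums over $A$ run through such a
basis. Put $\omega_A=\inp\cdot{A\cdot}$ and $\Omega=\sum_A\omega_A\wedge\omega_A$.
A dot denotes the action of $\lie{so}(\V)$ on tensors.

We use the $E$-$H$ notation of \cite{Salamon}, so $\V\otimes\mathbb C=EH$, and
do not distinguish real modules from their complexifications. For a partition
$\lambda$, let $U^\lambda$ be the Schur module of $\mathit{GL}(E)$ and
$V^\lambda$ its trace-free part. The latter is an irreducible $\SP(n)$-module
if $\lambda$ has at most $n$ rows and is zero otherwise
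\cite[\S17.3]{Fulton-H}. As a module, $K$ means $V^{21}$. We have
\[
  \Lambda^2\V=\g+\m,\qquad \g=S^2E+S^2H,\qquad \m=\Lambda^2_0E\,S^2H.
\]
Here $\m$ is spanned by the products $bA$, where $b\in\Lambda^2_0E$ is a
trace-free symmetric endomorphism commuting with $I,J,K$.

The minimal connection is $\Nt=\nabla+\xi$, where $\nabla$ is the Levi-Civita
connection and
\[
  \xi\in\V\otimes\m=(\Lambda^3_0E+K+E)(S^3H+H).
\]
The six summands are labelled $33$, $K3$, $E3$, $3H$, $KH$, $EH$ as in
\cite{Cabrera-S}. A \emph{class} is a sum $\W$ of some of them, and is
\emph{pure} if there is only one. The torsion of $\Nt$ is
$T(X,Y)=\xi_XY-\xi_YX$.

Write $\xi^{[j]}=(\xi,\Nt\xi,\dots,\Nt^j\xi)$. Since
$\nabla_X\Omega=-\xi_X\cdot\Omega$, this carries the same information as
$(\nabla\Omega,\dots,\nabla^{j+1}\Omega)$. We say that $\xi^{[j]}$
\emph{determines} $R$ at $p\in M$ if, for every almost quaternion-Hermitian
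manifold $\hat M$, each $G$-isomorphism $T_pM\to T_{\hat p}\hat M$ that matches
the values of $\xi^{[j]}$ also matches the curvature tensors.

Our sign convention $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is opposite to
that of \cite{Cabrera-S}. If $\Rt\in\Lambda^2\V\otimes\g$ is the curvature of
$\Nt$, then $R=\Rt+\Theta$, where
\[
  \Theta_{X,Y}=(\Nt_Y\xi)_X-(\Nt_X\xi)_Y-\xi_{T(X,Y)}+[\xi_X,\xi_Y].
\]
Writing $\pi_1$ for the projection to $\Lambda^2\V\otimes\m$, we get
\begin{equation}\label{eq:basic}
  \pi_1R=\pi_1\Theta.
\end{equation}
The kernel of $\pi_1$ on the space $\FCur$ of algebraic curvature tensors is
$\QK=\mathbb RR_0+S^4E$, where
\[
  (R_0)_{X,Y}Z=\inp YZX-\inp XZY+\sum_A\bigl(\inp{AY}ZAX-\inp{AX}ZAY+2\inp X{AY}AZ\bigr)
\]
is the curvature of $\mathbb{HP}^n$ and $S^4E\subset S^2(\sP(n))$, see
\cite{Salamon}. In particular,
\begin{equation}\label{eq:trace}
  (R_0)_{e_i,Ae_i}=-8nA,\qquad W_{e_i,Ae_i}=0\quad\text{for }W\in S^4E.
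\end{equation}
From \cite[\S4]{Cabrera-S} we take the decomposition
\begin{equation}\label{eq:R}
\begin{split}
  \FCur=\QK&+(V^{22}+\Lambda^4_0E+2\Lambda^2_0E+\mathbb R)
   +(V^{22}+\Lambda^2_0E+\mathbb R)S^4H\\
  &+(V^{31}+V^{211}+2S^2E+\Lambda^2_0E)S^2H,
\end{split}
\end{equation}
in which $2\Lambda^2_0E$ becomes $\Lambda^2_0E$ for $n=2$. We do not use the
tables of that paper.

\begin{lemma}\label{lem:construct}
Let $R\in\FCur$, let $R'\in\V\otimes\FCur$ satisfy the second Bianchi identity,
and let $u\colon\V\to\mathit{SO}(\V)$ be smooth near $0$ with $u(0)=1$. There
is an almost quaternion-Hermitian structure near $0\in\V$ which at $0$ has
curvature $R$, has $\nabla R=R'$, and has
\[
  \nabla^j_{X,\dots,X}\Omega=\frac{d^j}{dt^j}\Big|_{t=0}u(tX)\Omega
  \qquad\text{for all $j$ and $X$.}
\]
\end{lemma}

\begin{proof}
Take the metric given by the classical normal coordinate expansion
\[
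  g_x(Y,Y)=\norm Y^2-\tfrac13\inp{R_{Y,x}x}Y-\tfrac16\inp{(R'_x)_{Y,x}x}Y,
\]
and define the four-form at $x$ by radial parallel transport of $u(x)\Omega$.
\end{proof}

Conversely, radial parallel transport associates such a map $u$ to any point of
any almost quaternion-Hermitian manifold.

\section{Relations and the fundamental form}
\label{sec:relations}

We first check that \eqref{eq:basic} is the only constraint at this order.

\begin{proposition}\label{prop:realise}
A triple $(\xi,\eta,R)$ in $(\V\otimes\m)\times(\V\otimes\V\otimes\m)\times\FCur$
occurs as $(\xi,\Nt\xi,R)$ at a point of an almost quaternion-Hermitian
manifold if and only if it satisfies \eqref{eq:basic}.
\end{proposition}

\begin{proof}
On any such manifold,
\[
  \nabla^2_{X,X}\Omega=\xi_X\cdot\xi_X\cdot\Omega
  -\bigl((\Nt_X\xi)_X+\xi_{\xi_XX}\bigr)\cdot\Omega.
\]
So Lemma~\ref{lem:construct}, with
$u(x)=\exp(-\xi_x-\frac12\eta_{x,x}-\frac12\xi_{\xi_xx})$, realises $R$, $\xi$
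and the symmetric part of $\eta$. The skew part is then fixed by
\eqref{eq:basic}.
\end{proof}

Thus the relations between $\Nt\xi$ and $\xi\otimes\xi$ say exactly that
$\pi_1\Theta$ vanishes in
\[
  \mathcal B=(\Lambda^2\V\otimes\m)/\pi_1\FCur.
\]
We have the standard decompositions
\begin{align*}
  S^2E\otimes\Lambda^2_0E&=V^{31}+V^{211}+S^2E+\Lambda^2_0E,\\
  \Lambda^2_0E\otimes\Lambda^2_0E&=V^{22}+\Lambda^4_0E+\Lambda^2_0E+\mathbb R+V^{211}+S^2E,
\end{align*}
where the summand $\Lambda^2_0E$ is absent from the second line if $n=2$.
Subtracting $\FCur/\QK$, we find for $n\geqslant3$ that
\begin{equation}\label{eq:B}
\begin{split}
  \mathcal B=(V^{211}+S^2E)
  &+(V^{22}+V^{211}+\Lambda^4_0E+2\Lambda^2_0E+\mathbb R)S^2H\\
  &+(V^{211}+\Lambda^4_0E+S^2E+\Lambda^2_0E)S^4H,
\end{split}
\end{equation}
and for $n=2$ that
\begin{equation}\label{eq:B2}
  \mathcal B=S^2E+(V^{22}+\Lambda^2_0E+\mathbb R)S^2H+S^2E\,S^4H.
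\end{equation}

Define $\delta\colon\Lambda^2\V\otimes\m\to\Lambda^6\V$ by
$\delta(\beta\otimes a)=\beta\wedge(a\cdot\Omega)$. Differentiating
$\nabla_X\Omega=-\xi_X\cdot\Omega$ gives
$\nabla^2_{X,Y}\Omega-\nabla^2_{Y,X}\Omega=\Theta_{X,Y}\cdot\Omega$. Hence the
equation $d^2\Omega=0$, written in terms of $\xi$, is $\delta(\pi_1\Theta)=0$.
By Proposition~\ref{prop:realise}, $\delta$ vanishes on $\pi_1\FCur$ and so is
defined on $\mathcal B$. We compute its image.

\begin{lemma}\label{lem:image}
Let $\mathcal J=\sum_A\omega_A\wedge\Lambda^4\V$. The image of $\delta$ is the
sum of the $\SP(1)$-isotypic components of $\mathcal J$ other than that of type
$S^6H$.
\end{lemma}

\begin{proof}
For $b\in\Lambda^2E$ put $b_A=\inp\cdot{bA\cdot}$. Then
$(bI)\cdot\Omega=4(b_K\wedge\omega_J-b_J\wedge\omega_K)$, and cyclically. So
the image of $\delta$ is the part of degree six of the ideal generated by the
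relations
\begin{equation}\label{eq:ideal}
  \omega_A\wedge b_B\equiv\omega_B\wedge b_A.
\end{equation}
It lies in $\mathcal J$, and has no component of type $S^6H$ because
$\Lambda^2\V\otimes\m$ has none. It remains to prove that the quotient of
$\mathcal J$ by this image is of type $S^6H$.

Recall that $\Lambda^3\V=\Lambda^3E\,S^3H+U^{21}H$. Take
$\kappa=\sum_rb^r\otimes v^r$ in $U^{21}\subset\Lambda^2E\otimes E$, and write
$\kappa(h)$ for $\kappa\otimes h\in U^{21}H$. By Schur's Lemma,
$\sum_rb^r_A\wedge v^rh$ is a fixed multiple of $\kappa(Ah)$. The multiple is
non-zero, as one sees from $\kappa=(v\wedge v')\otimes v$ and
$vh\wedge v'h\wedge vh'\ne0$. Thus \eqref{eq:ideal} gives
$\omega_I\wedge\kappa(Jh)\equiv\omega_J\wedge\kappa(Ih)$. Replacing $h$ by
$-Jh$ and permuting cyclically, we obtain
\[
  \omega_I\wedge\kappa(h)\equiv-\omega_J\wedge\kappa(Kh)
  \equiv\omega_K\wedge\kappa(IKh)\equiv-\omega_I\wedge\kappa(JIKh).
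\]
As $JIK=1$, it follows that $\omega_A\wedge U^{21}H\equiv0$.

Now index the forms $\omega_A$ by $S^2H$. The space $\mathcal J$ is spanned by
the forms
\[
  \omega_{h_1h_2}\wedge v_3h_3\wedge v_4h_4\wedge v_5h_5\wedge v_6h_6,
  \qquad v_i\in E,\ h_i\in H.
\]
By the last paragraph, the class of such a form is symmetric in
$h_3,\dots,h_6$. We may therefore replace $v_3h_3\wedge v_4h_4$ by its
symmetrisation in $h_3,h_4$. Then \eqref{eq:ideal} allows us to exchange
$(h_1,h_2)$ with $(h_3,h_4)$. So the class is symmetric in all six $h_i$.
\end{proof}

\begin{theorem}\label{thm:relations}
The kernel of $\delta\colon\mathcal B\to\Lambda^6\V$ is
\[
  0\ \ (n\geqslant4),\qquad V^{211}S^4H\ \ (n=3),\qquad
  V^{22}S^2H+S^2E\,S^4H\ \ (n=2).
\]
Thus $d^2\Omega=0$ gives all relations between $\Nt\xi$ and $\xi\otimes\xi$ if
and only if $n\geqslant4$. For every $n\geqslant2$, it gives all the relations
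in modules that occur in $\FCur$.
\end{theorem}

\begin{proof}
We have
$\Lambda^6\V=U^{222}+U^{2211}S^2H+U^{21111}S^4H+\Lambda^6E\,S^6H$.
A form is orthogonal to $\mathcal J$ exactly when its contractions with the
symplectic form of $E$ vanish. By Lemma~\ref{lem:image}, the image of $\delta$
is therefore
\[
  (U^{222}-V^{222})+(U^{2211}-V^{2211})S^2H+(U^{21111}-V^{21111})S^4H.
\]
If $\lambda$ has at most $n$ rows, Littlewood's rule \cite[\S25.3]{Fulton-H}
gives the multiplicity of $V^\mu$ in $U^\lambda$ as $\sum c^\lambda_{\mu\beta}$,
summed over the partitions $\beta$ whose columns have even length. In that
range the three brackets are the three brackets of \eqref{eq:B}. For the
remaining cases with $n=3,4$ we use
\[
  U^{21111}=E\otimes\Lambda^5E-\Lambda^6E,\qquad
  U^{2211}=\Lambda^2E\otimes\Lambda^4E-E\otimes\Lambda^5E
\]
and $\Lambda^rE\cong\Lambda^{2n-r}E$. The outcome again agrees with
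\eqref{eq:B}, except that $U^{21111}=S^2E+\Lambda^2_0E$ for $n=3$. For $n=2$
the image is all of $\Lambda^6\V\cong\Lambda^2\V$, and we compare with
\eqref{eq:B2}. None of the modules in the kernels occurs in \eqref{eq:R}.
\end{proof}

The two exceptional relations for $n=2$ are the ones that appear for closed
$\Omega$ in \cite[\S4]{Fowdar}.

\section{Tensorial components}
\label{sec:tensorial}

In this section $n\geqslant3$. The modules common to $\mathcal B$ and $\FCur$
are $\Lambda^2_0E\,S^2H$, $\Lambda^2_0E\,S^4H$ and $V^{211}S^2H$. They label the
ambiguous columns of \cite{Cabrera-S}. Each such module $\X$ occurs once in
$\FCur$. Call the component $R_\X$ \emph{tensorial on} a class $\W$ if it is
given by a fixed function of $\xi$ at every point, of every manifold, at which
$\xi\in\W$ and $\Nt\xi\in\V\otimes\W$. This is a pointwise notion, and makes no
assertion about the existence of manifolds of class $\W$.

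\begin{theorem}\label{thm:tensorial}
Let $n\geqslant3$ and let $\W$ be a class.
\begin{enumerate}
\item[\upshape(i)] The curvature in $\Lambda^2_0E\,S^2H$ is tensorial on $\W$
if and only if $\W$ has at most two summands and is not $K3+3H$. It vanishes on
every pure class.
\item[\upshape(ii)] The curvature in $\Lambda^2_0E\,S^4H$ is tensorial on $\W$
if and only if $\W$ contains at most one of $33$, $K3$, $E3$.
\item[\upshape(iii)] The curvature in $V^{211}S^2H$ is tensorial on $\W$ if and
only if $\W$ lies in the sum of $E3+EH$ with one of $33$, $KH$ and $K3+3H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard equivariant maps $\Lambda^2\V\otimes\m\to\X$ as maps on
$\V\otimes\V\otimes\m$ by skewing. Let the maps $r_i$ span those that vanish on
$\pi_1\FCur$, and let $c$ be one that does not. Then $R_\X$ is tensorial on
$\W$ exactly when $c$ is a linear combination of the $r_i$ on $\V\otimes\W$.
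Indeed, in that case \eqref{eq:basic} makes $R_\X$ quadratic in $\xi$.
Otherwise Proposition~\ref{prop:realise} provides a point with $\xi=0$,
$\Nt\xi\in\V\otimes\W$ and $R_\X\ne0$. For pure $\W$ the module $\V\otimes\W$
is multiplicity-free, so we only need the ratios $r_i/c$ on the pure classes.

Each $\X$ occurs once in $\Lambda^4\V$ and does not occur in $\g\otimes\g$. Let
$\psi=\psi_\g+\psi_\m$ be the wedge product on $(\g+\m)\otimes\m$, followed by
projection to $\X$. Then $\psi\ne0$, and the Bianchi identity gives the relation
\begin{equation}\label{eq:psi}
  r=2\psi_\g+\psi_\m.
\end{equation}
Moreover, $\psi$ vanishes on $\V\otimes K3$, because $K3$ does not occur in
$\Lambda^3\V$.

(i) Here $\X=\m$. For $\lie k=\sP(n),\sP(1),\m$, define maps $b_E,b_H,b_\m$ by
$\beta\otimes a\mapsto[\beta_{\lie k},a]_\m$. Up to a common constant, each is
$\eta\mapsto(B\eta_{e_i})_{e_i}$, where $B=B_E,B_H,B_\m$ is the endomorphism
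\[
  B(v\otimes a)=-\sum_sx_sv\otimes[x_s,a]_\m
\]
of $\V\otimes\m$ and $x_s$ is an orthonormal basis of $\lie k$. So the ratios
we need are ratios of eigenvalues, as in the theory of Weitzenb\"ock
formul\ae\ \cite{Semmelmann-W}.

When $\lie k$ is a subalgebra, $2B$ is the Casimir operator of $\V\otimes\m$
minus those of the two factors. The Casimir eigenvalues are
$\frac12\sum_i\lambda_i(\lambda_i+2n+2-2i)$ on $V^\lambda$ and $k(k+2)/2n$ on
$S^kH$. This gives the columns $B_E$ and $nB_H$ of Table~\ref{tab:B}.

Next, $[bA,b'A']_\m=\frac12(bb'+b'b)_0[A,A']$. Hence $B_\m=jB_H$, where $j$ is
a trace-free equivariant endomorphism of
$E\otimes\Lambda^2_0E=\Lambda^3_0E+K+E$. Call its eigenvalues $j_3,j_K,j_E$.
The modules $K3$ and $3H$ do not occur in $\Lambda^3\V+\V$, so they lie in the
third $\mathit O(\V)$-summand of $\V\otimes\Lambda^2\V$. On that summand the
analogous operator for $\lie{so}(\V)$ is the identity. Thus $B_E+B_H+B_\m=1$ on
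$K3$ and $3H$, which gives $j_K$ and $j_3$. The trace condition gives $j_E$,
since $\dim\Lambda^3_0E=\frac23n(2n+1)(n-2)$ and $\dim K=\frac83n(n^2-1)$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
&$B_E$&$nB_H$&$j$&$q=1-2B_E/(nB_H)$\\
\midrule
$33$&$-1$&$1$&$-(n+1)$&$3$\\
$K3$&$1/2$&$1$&$(n-2)/2$&$0$\\
$E3$&$-n$&$1$&$(n-2)(n+1)$&$2n+1$\\
$3H$&$-1$&$-2$&$-(n+1)$&$0$\\
$KH$&$1/2$&$-2$&$(n-2)/2$&$3/2$\\
$EH$&$-n$&$-2$&$(n-2)(n+1)$&$1-n$\\
\bottomrule
\end{tabular}
\caption{Eigenvalues for Theorem~\ref{thm:tensorial}.}
\label{tab:B}
\end{table}

As $\m$ has multiplicity three in $\Lambda^2\V\otimes\m$, the maps
$b_E,b_H,b_\m$ form a basis. The symmetry of $R$ shows that $r_1=b_\m$ is a
relation. The map $\psi_\m$ is symmetric and is a multiple of the skew map
$b_\m$, so it is zero. Hence \eqref{eq:psi} is a non-zero combination of $b_E$
and $b_H$ that vanishes on $\V\otimes K3$, and we may take
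$r_2=b_H-\frac2nb_E$. By \eqref{eq:B} there are no further relations, so we may
take $c=b_H$.

Tensoriality now means that the points $(j,q)$ of the summands of $\W$ lie on a
line that misses the origin. In the order of the table, the slopes $q/j$ are
\[
  -\frac3{n+1},\quad0,\quad\frac{2n+1}{(n-2)(n+1)},\quad0,\quad
  \frac3{n-2},\quad-\frac{n-1}{(n-2)(n+1)}.
\]
Only those of $K3$ and $3H$ coincide. Three collinear points would have to have
the three different values of $j$. But the four lines joining a point over
$j_3$ to a point over $j_K$ meet $j=j_E$ at
\[
  q=0,\quad 3-2n+\tfrac2n,\quad n-\tfrac1n,\quad 3-n+\tfrac1n,
\]
and none of these is $2n+1$ or $1-n$. This proves the first assertion.

For pure $\W$, the component $R_\X$ is given by an invariant element of
$\Lambda^2\V\otimes S^2\W$, that is, by an invariant skew form on
$\V\otimes\W$. This module is multiplicity-free with summands of real type, so
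the form is zero.

(ii) There is one map supported on $\sP(1)\otimes\m$ and one on $\m\otimes\m$.
Their $E$-factors are those of $b_H$ and $b_\m$, so their ratio is proportional
to $j$. Since $\psi$ vanishes on $\V\otimes K3$, we get
$\psi_\m/\psi_\g=-j/j_K$. With $c=\psi_\g$, the values of $r/c$ on $33,K3,E3$
are $(4n-2)/(n-2)$, $1$, $-2n$. They are distinct and non-zero. The other pure
classes do not contribute to $\X$.

(iii) Only $33,K3,3H,KH$ contribute. A map to $\X$ lies in a tensor product of
two planes, with bases indexed by $(\Lambda^3_0E,K)$ and $(S^3H,H)$. By Young's
orthogonal form for the partitions $211$ and $31$, the exchange of the first
two indices acts on these planes by
\begin{equation}\label{eq:Young}
  \frac13\begin{pmatrix}1&\sqrt8\\ \sqrt8&-1\end{pmatrix}
  \quad\text{and}\quad
  -\frac13\begin{pmatrix}1&\sqrt8\\ \sqrt8&-1\end{pmatrix}.
\end{equation}
The map $\psi_\g$ is symmetric in $E$ and skew in $H$, so it is proportional to
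$(\sqrt2,1)\otimes(\sqrt2,1)$. Similarly $\psi_\m$ is proportional to
$(1,-\sqrt2)\otimes(1,-\sqrt2)$. Their ratio is $-1$ on $K3$, and hence is
$\frac12,-1,-1,2$ on the four classes. With $c=\psi_\g$, the values of $r/c$
are $\frac52,1,1,4$.
\end{proof}

The skew part of the q-Ricci tensor lies in $\Lambda^2_0E\,S^2H$
\cite[\S2]{Cabrera-S}, so we have the following.

\begin{corollary}
In dimension at least $12$, every almost quaternion-Hermitian manifold of pure
class has symmetric q-Ricci tensor.\qed
\end{corollary}

\section{Second derivatives of the intrinsic torsion}
\label{sec:second}

Let $D\subset\V$ be a quaternionic subspace, with $D\otimes\mathbb C=E_DH$.
Write $\SP(D)$ for the subgroup of $\SP(n)$ that fixes $D^\perp$ pointwise. It
contains the reflection $-1_D$. Its commutant on $D$ is
$\mathbb H=\mathbb R+\sP(1)$, and its invariant two-forms on $D$ are spanned by
the $\omega_A$. Hence an $\SP(D)$-invariant tensor
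$T\in\Lambda^2\V\otimes\V$ satisfies
\begin{equation}\label{eq:invT}
  T(U,U')\in D^\perp,\qquad T(U,X)=\alpha(U)X,\qquad
  T(X,Y)=\sum_A\omega_A(X,Y)Z_A
\end{equation}
for $X,Y\in D$ and $U,U'\in D^\perp$. Here $Z_A\in D^\perp$, and $\alpha$ is an
$\mathbb H$-valued one-form, which we extend by zero on $D$. Let $\alpha_0$ be
its real part.

For a subalgebra $\h\subset\g$, let $\mathcal K(\h)\subset\QK$ be the space of
curvature tensors with values in $\h$. A \emph{block} of $\h$ is a non-zero
quaternionic subspace $D$ that is maximal subject to $\sP(D)\subset\h$.

The space $\mathcal K(\h)$ can be computed from the holonomy classification as
in \cite[\S4]{Cleyton-S}. We give a direct argument, based on the rank-one
criterion for infinite type and the Killing form method for graded Lie
algebras, cf.\ \cite{Guillemin-QS,Kobayashi-Nagano}.

\begin{lemma}\label{lem:blocks}
The blocks $D_1,\dots,D_r$ of $\h$ are mutually orthogonal and are preserved by
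$\h$. If $\h$ does not contain the ideal $\sP(1)$ of $\g$, then
$\mathcal K(\h)=\bigoplus_iS^4E_{D_i}$.
\end{lemma}

\begin{proof}
Identify $\sP(n)_{\mathbb C}$ with $S^2E$ under the Poisson bracket. If
$0\ne e\in E$ and $e^2\in\h_{\mathbb C}$, then $e^2$ and its conjugate generate
$\sP(L)_{\mathbb C}$, where $L$ is the quaternionic line defined by $e$.

Let $D$ be a block and write such an $e$ as $u+v\in E_D+E_{D^\perp}$. Applying
$-1_D$ shows that $uv$ and $v^2$ lie in $\h_{\mathbb C}$. If both $u$ and $v$
were non-zero, then $E_Dv$, $v^2$, their conjugates and $S^2E_D$ would generate
$\sP(D+L)_{\mathbb C}$, contrary to maximality. So each line of another block
lies in $D$ or in $D^\perp$, and distinct blocks are orthogonal. The connected
group generated by $\h$ permutes the blocks, so it preserves each of them.

Now suppose $\sP(1)\not\subset\h$. By \eqref{eq:trace},
$\mathcal K(\h)\subset S^4E$, and we may replace $\h$ by $\h\cap\sP(n)$. Let
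$\lie p_1=E$. For $d\geqslant2$, let $\lie p_d\subset S^dE$ consist of the
polynomials on $E^*$ whose derivatives of order $d-2$ lie in $\h_{\mathbb C}$.
Then $\mathcal K(\h)_{\mathbb C}=\lie p_4$. We have
$\h=\bigoplus_i\sP(D_i)\oplus\h'$, where $\h'$ acts on the complement of the
blocks and has no blocks itself. A quartic with block-diagonal Hessian is a sum
of quartics in the separate sets of variables. So it suffices to show that
$\lie p_4=0$ when $\h$ has no blocks.

In that case $\h_{\mathbb C}$ contains no non-zero square. The quadrics in
$S^2E^*$ that annihilate $\h_{\mathbb C}$ thus have no common zero other than
$0$. By the Nullstellensatz, the ideal they generate contains $S^dE^*$ for
large $d$. Its annihilator in degree $d$ is $\lie p_d$. Hence the prolongation
$\lie p=\bigoplus_{d\geqslant1}\lie p_d$ is finite-dimensional.

Under the Poisson bracket modulo constants, $\lie p$ is a graded Lie algebra
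with $\lie p_d$ in degree $d-2$. There is nothing in degree $-2$, so $\lie p_4$
lies in the null space of the Killing form. That null space is an ideal, so it
also contains $[\lie p_1,[\lie p_1,\lie p_4]]\subset\h_{\mathbb C}$. But $\h$
acts faithfully and unitarily on $\lie p$, so the Killing form is negative
definite on $\h$. Therefore all second derivatives of elements of $\lie p_4$
vanish.
\end{proof}

Let $\h_j\subset\g$ be the stabiliser of $\xi^{[j]}$ at a given point. If
$\xi\ne0$, then $\h_j$ contains neither $\sP(1)$ nor $\sP(n)$, because both
groups contain $-1$, which changes the sign of $\xi$. For any tensor $\tau$ we
have the Ricci identity
\begin{equation}\label{eq:Ricci}
  \Rt_{X,Y}\cdot\tau=\Nt^2_{X,Y}\tau-\Nt^2_{Y,X}\tau+\Nt_{T(X,Y)}\tau.
\end{equation}

\begin{lemma}\label{lem:upper}
At any point, $\xi^{[j+2]}$ determines $R$ modulo $\mathcal K(\h_j)$.
\end{lemma}

\begin{proof}
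Two structures with the same $\xi^{[j+2]}$ have the same $\Theta$. So the
difference of their Riemannian curvatures is also the difference of their
tensors $\Rt$. By \eqref{eq:Ricci}, its values annihilate $\xi^{[j]}$.
\end{proof}

Write $R=\nu R_0+W+R^\perp$, with $W\in S^4E$ and $R^\perp\in\QK^\perp$. Then
\begin{equation}\label{eq:S}
  \Rt=\nu R_0+W+S,\qquad S=R^\perp-\Theta.
\end{equation}
By \eqref{eq:basic}, $S$ is a fixed equivariant linear function of $\Nt\xi$ and
$\xi\otimes\xi$. Let $\xi_{S^3H}$ and $\xi_H$ be the two $\SP(1)$-isotypic
parts of $\xi$.

\begin{theorem}\label{thm:second}
Let $M$ be an almost quaternion-Hermitian $4n$-manifold, $n\geqslant2$.
\begin{enumerate}
\item[\upshape(i)] The function $\nu$ satisfies
\begin{multline*}
  24n\bigl(5\norm{\xi_{S^3H}}^2+\norm{\xi_H}^2\bigr)\nu\\
  =\sum_A\bigl\langle S_{e_i,Ae_i}\cdot\xi-\Nt_{T(e_i,Ae_i)}\xi
  -2\Nt^2_{e_i,Ae_i}\xi,\ A\cdot\xi\bigr\rangle.
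\end{multline*}
So wherever $\xi\ne0$, all components of $R$ other than $W$, and in particular
the Ricci and q-Ricci tensors, are rational functions of $\xi^{[2]}$.
\item[\upshape(ii)] Suppose $\xi_p\ne0$, and let $D_1,\dots,D_r$ be the blocks
of its stabiliser. The curvature tensors of structures with the same
$\xi^{[2]}$ at $p$ form exactly the affine space
$R_p+\bigoplus_iS^4E_{D_i}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), put $\tau=\xi$, $X=e_i$, $Y=Ae_i$ in \eqref{eq:Ricci}, and use
\eqref{eq:S} and \eqref{eq:trace}. Take the inner product with $A\cdot\xi$ and
sum over $A$. The formula follows because $-\sum_AA^2$ acts on $S^kH$ as
$k(k+2)$.

One inclusion in (ii) is given by Lemmas \ref{lem:blocks} and~\ref{lem:upper}.
For the other, first take $C\in S^4E_D$ for a single block $D$. The torsion $T$
at $p$ has the form \eqref{eq:invT}. Define $C'\in\V\otimes\FCur$ by
\[
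  C'_X=-\xi_X\cdot C-2\alpha_0(X)C.
\]
Since $C_{Y,Z}$ fixes $\xi$, we have $[C_{Y,Z},\xi_X]=\xi_{C_{Y,Z}X}$, and the
cyclic sum of this is zero. Also $C_{AY,Z}+C_{Y,AZ}=0$. Therefore, for all
$X,Y,Z\in\V$,
\[
  -\cyc(\xi_X\cdot C)_{Y,Z}=\cyc C_{T(X,Y),Z}
  =\cyc\bigl(C_{\alpha(X)Y,Z}+C_{Y,\alpha(X)Z}\bigr)
  =2\cyc\alpha_0(X)C_{Y,Z}.
\]
So $C'$ satisfies the second Bianchi identity. As $C$ has values in $\g$, we
also have
\begin{equation}\label{eq:Cprime}
  (C'_X)_{Y,Z}\cdot\Omega=C_{Y,Z}\cdot(\xi_X\cdot\Omega)
  =-C_{Y,Z}\cdot(\nabla_X\Omega).
\end{equation}
For general $C\in\bigoplus_iS^4E_{D_i}$, define $C'$ by adding over the blocks.

Lemma~\ref{lem:construct} now gives a structure with curvature $R+C$, with
curvature derivative $\nabla R+C'$, and with the same symmetrised derivatives
of $\Omega$ as $M$ has at $p$. The remaining parts of $\nabla^2\Omega$ and
$\nabla^3\Omega$ are fixed by
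\begin{align*}
  \nabla^2_{X,Y}\Omega-\nabla^2_{Y,X}\Omega&=R_{X,Y}\cdot\Omega,\\
  \nabla^3_{X,Y,Z}\Omega-\nabla^3_{Y,X,Z}\Omega&=(R_{X,Y}\cdot\nabla\Omega)_Z,\\
  \nabla^3_{X,Y,Z}\Omega-\nabla^3_{X,Z,Y}\Omega
  &=(\nabla_XR)_{Y,Z}\cdot\Omega+R_{Y,Z}\cdot(\nabla_X\Omega).
\end{align*}
The first two right-hand sides are the same for both structures because $C$ has
values in $\h_0$, and the third is the same by \eqref{eq:Cprime}. Hence the two
structures have the same $\xi^{[2]}$.
\end{proof}

\begin{remark}
The values of $\xi$ whose stabiliser has no block form an open dense set.
Indeed, if $\SP(L)$ fixes $\xi$ for a line $L$, then $\xi$ has no component in
$L^\perp\otimes(\m\cap(L\wedge L^\perp))$. This imposes $48(n-1)^2$ conditions,
whereas $L$ varies in a compact manifold of dimension $4(n-1)$.

At a zero of $\xi$, the contracted Bianchi identity still expresses the
differential of the scalar curvature through the trace-free Ricci tensor, and
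hence through $\xi^{[2]}$. So on a connected manifold that is not quaternionic
K\"ahler, the scalar curvature is recovered everywhere by integration.
\end{remark}

\section{Twisted products}
\label{sec:twisted}

Fix $1\leqslant k\leqslant n$. A \emph{type} is a Lie algebra $\lie z$ with a
homomorphism $\rho\colon\lie z\to\sP(1)$ and a linear map $A\mapsto z_A$ from
$\sP(1)$ to $\lie z$, taken from the following list, in which $c\ne0$ is a
constant:
\begin{enumerate}
\item[(a)] $\lie z=\sP(1)$, $\rho$ is the identity and $z_A=cA$;
\item[(b)] $\lie z$ is Abelian with basis $z_I,z_J,z_K$, and $\rho=0$;
\item[(c)] $k=1$, $\lie z=\mathbb RI$, $\rho$ is the inclusion, $z_I=cI$ and
$z_J=z_K=0$.
\end{enumerate}
In each case $[z,z_A]=z_{[\rho z,A]}$ for $z\in\lie z$.

A \emph{base} of the given type is an almost hyperHermitian $4k$-manifold $N$
with a $\lie z$-valued one-form $\mu$ such that
\begin{equation}\label{eq:base}
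  \nabla^N_XA=[\rho\mu(X),A],\qquad
  d\mu(X,Y)+[\mu(X),\mu(Y)]=\sum_A\omega^N_A(X,Y)z_A.
\end{equation}
Locally these are familiar geometries. In (a), $N$ is quaternionic K\"ahler
with non-zero scalar curvature, which for $k=1$ means anti-self-dual and
Einstein. In (b), $N$ is hyperK\"ahler and $\mu$ consists of primitives of the
K\"ahler forms. In (c), $N$ is a K\"ahler--Einstein surface with non-zero
scalar curvature. In (a) and (c), $\mu$ is the connection form of $\mathcal G$
and $c$ is a fixed multiple of the scalar curvature.

Every type has two bases with inequivalent curvature tensors. For (a), take
$\mathbb{HP}^k$ and $\mathrm{Gr}_2(\mathbb C^{k+2})$, or their duals, suitably
scaled. For (b), take $\mathbb H^k$ and the product of $\mathbb H^{k-1}$ with
the Eguchi--Hanson space. For (c), take $\mathbb{CP}^2$ and $S^2\times S^2$, or
their duals.

A \emph{fibre} is an almost hyperHermitian $4(n-k)$-manifold $F$, possibly a
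point, with a positive function $w$ and a homomorphism from $\lie z$ to the
Killing fields of $F$, such that $zw=0$ and $\mathcal L_zA=[\rho z,A]$.

On $N\times F$, let $D$ be spanned by the lifts $X^h=X+\mu(X)$ of vectors
$X\in TN$. Give $D$ the metric $w^2g_N$ and the almost complex structures of
$N$. Give $TF$ its own structure, and declare it orthogonal to $D$. We call the
result a \emph{twisted product}.

\begin{proposition}\label{prop:twisted}
On a twisted product, every $\Nt^j\xi$ is $\SP(D)$-invariant. In adapted frames
its value at $(x,y)$ depends only on the type, the fibre and $y$. At no point
does the sequence of all $\Nt^j\xi$ determine $R$.
\end{proposition}

\begin{proof}
Identify $D$ isometrically with the pull-back of $TN$ by $X\mapsto w^{-1}X^h$.
Define a metric connection $\nabla^0$ as the pull-back of $\nabla^N$ on $D$,
and by $\nabla^0_{X^h}U=[X^h,U]$ and $\nabla^0_UU'=\nabla^F_UU'$ on $TF$. Its
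torsion vanishes on $\Lambda^2TF$ and satisfies
\[
  T^0(U,X^h)=(U\log w)X^h,\qquad T^0(X^h,Y^h)=-\sum_A\omega^N_A(X,Y)z_A.
\]

Consider tensors $\tau=\sum_at_a\otimes s_a$, with indices in any order. Here
the $t_a$ are tensors on $N$ with constant $\SP(k)$-invariant components in
frames adapted to $I,J,K$, and the $s_a$ are tensors on $F$. Let $\mathcal C$
be the set of such $\tau$ that are annihilated by $\lie z$, acting on the $t_a$
through $\rho$ and on the $s_a$ by Lie derivative. For $\tau\in\mathcal C$,
\[
  \nabla^0_{X^h}\tau=\mu(X)\cdot\tau=0,\qquad
  \nabla^0_U\tau=\sum_at_a\otimes\nabla^F_Us_a.
\]
As $\lie z$ acts by Killing fields, $\nabla^0$ maps $\mathcal C$ to itself, by
a rule that does not involve $N$. Both $\Omega$ and $T^0$ lie in $\mathcal C$,
and $\nabla-\nabla^0$ is algebraic in $T^0$. So every $\nabla^j\Omega$ lies in
$\mathcal C$ and has an expression independent of $N$. This proves the first
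two statements.

The same holds for the difference between $R$ and the curvature of $\nabla^0$.
The latter restricts on $D$ to $w^{-2}R^N$. Replacing $N$ by a base of the same
type with a different curvature tensor therefore changes $R$, but changes none
of the $\Nt^j\xi$.
\end{proof}

\section{Curvature and higher derivatives}
\label{sec:main}

We now show that a block which survives one further differentiation comes from
a twisted product.

\begin{proposition}\label{prop:structure}
Suppose that $\xi$ is nowhere zero, and that $D$ is a smooth distribution which
at each point is a block of both $\h_j$ and $\h_{j+1}$, for some fixed
$j\geqslant0$. Then $M$ is locally a twisted product with horizontal
distribution $D$.
\end{proposition}

\begin{proof}
In this proof, invariant means $\SP(D)$-invariant, $X,Y,Z$ lie in $D$, and $U$
lies in $D^\perp$. Note that $D^\perp\ne0$. Write $\Nt=\Nb+\beta$, where $\Nb$
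preserves $D$ and $D^\perp$, and $\beta$ takes values in the elements of
$\sP(n)$ that exchange them. Then $\Nb$ is a $G$-connection. Let $\Tb$ be its
torsion.

\emph{Step 1: $\Tb$ is invariant and $\Nb_X\Tb=0$.}
Put $\tau=\xi^{[j]}$. By hypothesis the map
\[
  v\mapsto\Nt_v\tau=\Nb_v\tau+\beta_v\cdot\tau,\qquad v\in TM,
\]
is $\SP(D)$-equivariant. The first term takes invariant values, and the second
takes values in a sum of copies of $D$. So each term is equivariant. For the
first, this means $\Nb_X\tau=0$, and in particular $\Nb_X\xi=0$. For the
second, $\h_j$ preserves $D$, so $\beta_v\cdot\tau$ determines $\beta_v$. Hence
$\beta$ is invariant, and in particular $\beta_U=0$.

It remains to prove $\Nb_X\beta=0$. Because of $-1_D$, an invariant tensor
vanishes whenever an odd number of its arguments lie in $D$ and the rest in
$D^\perp$. This applies to $\beta_{\Tb(\cdot,\cdot)}$, and to $R_0$ and $S$ in
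\eqref{eq:S}. Expanding the curvature of $\Nb+\beta$ therefore gives
\[
  \inp{W_{X,Y}U}Z=\inp{\Rt_{X,Y}U}Z
  =\inp{(\Nb_X\beta)_YU-(\Nb_Y\beta)_XU}Z.
\]
The tensor on the left is of $\SP(D)$-type $S^3E_D$. That on the right is of
type $E_D$, since each $\Nb_X\beta$ is invariant. So both vanish.

For fixed $U$, invariance gives $(\Nb_X\beta)_YU=q(X)Y$ with
$q(X)\in\mathbb H$, and we have just shown $q(X)Y=q(Y)X$. Taking $Y=AX$ yields
$q(AX)=q(X)A$. The pair $IX,JX$ then yields $q(X)IJ=q(X)JI$. Thus $q=0$ and
$\Nb_X\beta=0$.

\emph{Step 2: the base.}
The tensor $\Tb$ has the form \eqref{eq:invT}, so $D^\perp$ is integrable. Let
$N$ be a local leaf space. If $X$ is projectable, then $[U,X]\in D^\perp$, and
$\Tb(U,X)=\alpha(U)X$ splits into
\begin{equation}\label{eq:Bott}
  \Nb_UX=\alpha(U)X,\qquad \Nb_XU=[X,U].
\end{equation}
In particular, $U\inp XY=2\alpha_0(U)\inp XY$ for projectable $X,Y$.

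We claim that $\varphi=d\alpha_0$ is zero. The last identity shows that
$\varphi$ vanishes along the leaves, and Step 1 gives $\varphi(X,U)=0$. Being
closed, $\varphi$ is thus pulled back from $N$. Moreover
$\varphi(X,Y)=\alpha_0(\Tb(X,Y))$, so $\Nb_X\varphi=0$. Together these facts
give $d\norm\varphi^2=-4\norm\varphi^2\alpha_0$. Hence $\alpha_0$ is exact on
the open set where $\varphi\ne0$, and that set must be empty.

Locally, write $\alpha_0=d\log w$. Then $w^{-2}g|_D$ descends to a metric on
$N$. By \eqref{eq:Bott} and $[\alpha,\mathcal G]\subset\mathcal G$, the bundle
$\mathcal G$ descends as well. Since $Xw=0$ and $\Tb(X,Y)\in D^\perp$, the
Koszul formula shows that $\Nb_XY$ projects to $\nabla^N_XY$. So $\mathcal G$
is parallel on $N$.

\emph{Step 3: the fibre.}
Fix $p\in M$ and a small connected neighbourhood $F$ of $p$ in its leaf. On $N$
choose an adapted basis that is parallel along the geodesics from the image of
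$p$, and write $\nabla^N_XA=[\lambda(X),A]$. This basis lifts to an adapted
basis on $M$. From now on $X,Y$ are vector fields on $N$, with lifts
$X^h,Y^h\in D$. Define vertical fields $z_A$, linear in $A$, by
$\Tb(X^h,Y^h)=-\sum_A\omega^N_A(X,Y)z_A$.

By \eqref{eq:Bott}, $\Nb_{X^h}$ acts on vertical tensors as the Lie derivative.
So $X^h$ preserves $w$ and the metrics of the leaves, and along the leaves
\begin{equation}\label{eq:Lie}
  \mathcal L_{X^h}A=[\lambda(X),A],\qquad [X^h,z_A]=z_{[\lambda(X),A]},
\end{equation}
the second equation coming from Step 1. Identify a neighbourhood of $p$ with
$N\times F$ by lifting the radial geodesics. As $\lambda$ vanishes in the
radial direction, the metric of the leaves, their almost complex structures,
$w$ and the $z_A$ are all independent of the point of $N$.

Let $\lie a$ consist of the Killing fields $z$ of $F$ such that $zw=0$ and, for
some constant $\rho z\in\sP(1)$,
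\[
  \mathcal L_zA=[\rho z,A],\qquad [z,z_A]=z_{[\rho z,A]}.
\]
This is a finite-dimensional Lie algebra, and $\rho$ is a homomorphism. Write
$X^h=X+\mu(X)$. By \eqref{eq:Lie}, $\mu$ takes values in $\lie a$ and
$\rho\mu=\lambda$. The vertical part of $[X^h,Y^h]$ is $-\Tb(X^h,Y^h)$, so
\eqref{eq:base} holds. It follows that $z_A\in\lie a$.

Since $\mu$ vanishes on the radial field, contracting \eqref{eq:base} with that
field and integrating gives $\mu=\sum_A\mu_Az_A$. Here $\mu_A$ is the image of
$\omega^N_A$ under the homotopy operator of the Poincar\'e Lemma.

\emph{Step 4: the type.}
Put $fA=\rho z_A$. The curvature of $\mathcal G$ on $N$ is
$\sum_A\omega^N_A\otimes fA$, so $f$ is symmetric by the symmetry of $R^N$.
After a constant rotation of the basis, $fA=f_AA$ for $A=I,J,K$. Applying
$\rho$ to $[z_A,z_B]=z_{[fA,B]}$ gives $f_I(f_J-f_K)=0$, and cyclically. So
either the three eigenvalues are equal, or exactly one is non-zero.

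If they all equal $c\ne0$, then $A\mapsto z_A/c$ is a homomorphism sending
$\lambda$ to $\mu$, and we have type (a). If they all vanish, then the $z_A$
commute, $\lambda=0$ and $d\mu_A=\omega^N_A$, which is type (b). Finally,
suppose that only $f_I=c$ is non-zero. Then $2cz_K=[z_I,z_J]=-[z_J,z_I]=0$, and
likewise $z_J=0$. Also $k=1$, because $f$ is scalar on a quaternionic K\"ahler
manifold of dimension at least eight. This is type (c).
\end{proof}

The next example will show that the order in our theorem is optimal.

\begin{lemma}\label{lem:example}
Let $x_1,\dots,x_n$ be the real parts of the coordinates of $\mathbb H^n$, with
flat metric $g_0$. Define an analytic function $\phi$ near $0$ by $\phi(0)=0$
and
\[
  \phi=x_1+x_2\phi+\dots+x_n\phi^{n-1}.
\]
On a small neighbourhood of $0$, the structure with metric $e^{2\phi}g_0$ is
nowhere locally a twisted product, and at no point does $\xi^{[n]}$ determine
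$R$.
\end{lemma}

\begin{proof}
Put $v(t)=(1,t,\dots,t^{n-1})$. Fix $p$ near $0$, and set $t=\phi(p)$,
$s=\phi-t$ and $y=x-x(p)$. The equation becomes $\inp{v(t+s)}y=\chi(s)$, where
$\chi(0)=0$ and $\chi'(0)\ne0$. Rotate by an element of
$\mathit O(n)\subset\SP(n)$ to the Gram--Schmidt basis of
$v(t),v'(t),\dots,v^{(n-1)}(t)$. Then
\[
  \sum_ia_i(s)y_i=\chi(s),\qquad a_i(s)=O(s^{i-1}).
\]
So $s$ vanishes on $y_1=0$. Also $\partial s/\partial y_n$ is divisible by
$a_n(s)$, and hence by $y_1^{n-1}$. Therefore
\begin{equation}\label{eq:phi}
  \phi=\phi_0(y_1,\dots,y_{n-1})+y_1^{n-1}\phi_1(y_1,\dots,y_n).
\end{equation}

Let $N$ be a hyperK\"ahler four-manifold with $R^N\ne0$ at a point $o$. Define
$\hat\phi$ on $\mathbb H^{n-1}\times N$ by \eqref{eq:phi}, taking $y_n$ to be a
normal coordinate at $o$. In a covariant derivative of order at most $n+1$ at
$(0,o)$, only terms with at most two derivatives on $\phi_1$ survive. Since
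$\nabla dy_n=0$ at $o$, these derivatives of $\hat\phi$ agree with those of
$\phi$ at $p$.

For a conformal change $e^{2\phi}g$ of a hyperK\"ahler metric, $\xi^{[n]}$ is a
universal function of $\phi$ and its $g$-covariant derivatives of order at most
$n+1$. The curvature is that of $g$ plus a universal function of the first two
derivatives. So the two conformally changed structures have the same
$\xi^{[n]}$, while their curvatures differ by a non-zero multiple of $R^N$.

Suppose that $e^{2\phi}g_0$ is a twisted product near $p$. By
Proposition~\ref{prop:twisted}, some non-zero $a\in\sP(n)$ fixes all
$\Nt^j\xi$ at $p$. Now $d\phi$ is an equivariant linear function of $\xi$, and
so is the difference between $\Nt$ and the flat connection. Thus $a$ fixes the
Taylor series of $\phi$ at $p$, and the linear vector field defined by $a$ and
centred at $p$ annihilates $\phi$. For small $s\ne0$, the level set $\phi=t+s$
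is an open piece of an affine hyperplane that has normal $v(t+s)$ and misses
$p$. It follows that $av(t+s)=0$. These vectors span $\mathbb H^n$ over
$\mathbb H$, so $a=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be an almost quaternion-Hermitian $4n$-manifold, $n\geqslant2$. There
is an open dense set $M_0\subset M$ such that at each $p\in M_0$ exactly one of
the following holds.
\begin{enumerate}
\item[\upshape(i)] The tensors $\xi,\Nt\xi,\dots,\Nt^{n+1}\xi$ determine the
whole curvature tensor at $p$.
\item[\upshape(ii)] A neighbourhood of $p$ is a twisted product. In this case
not even the sequence of all $\Nt^j\xi$ determines the curvature at $p$.
\end{enumerate}
For every $n$, the statement becomes false if $n+1$ is replaced by $n$.
\end{theorem}

\begin{proof}
On the interior of $\{\xi=0\}$ the manifold is quaternionic K\"ahler, so it is
locally a twisted product whose fibre is a point. Include this set in $M_0$.

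On $\{\xi\ne0\}$, let $\lie s_j$ be the sum of the algebras $\sP(D)$ over the
blocks $D$ of $\h_j$. The space $\mathcal K(\h_j)$ is the kernel of a smooth
bundle map on $\QK$, and by Lemma~\ref{lem:blocks} the values of its elements
span $\lie s_j$. So $\lie s_0,\dots,\lie s_{n-1}$ are smooth subbundles, of
locally constant rank, on an open dense subset. Include this subset in $M_0$.
The subalgebras $\bigoplus_i\sP(D_i)$ of a given dimension form finitely many
compact $\SP(n)$-orbits in a Grassmannian. Locally each $\lie s_j$ stays in one
orbit, and so its blocks are smooth distributions.

Let $p$ lie in this subset. If $\h_{n-1}$ has no block at $p$, then (i) holds
by Lemmas \ref{lem:blocks} and~\ref{lem:upper}. Otherwise there is a chain
\[
  0\ne D_{n-1}\subset D_{n-2}\subset\dots\subset D_0\ne T_pM,
\]
in which $D_j$ is a block of $\h_j$. These $n$ spaces have quaternionic
dimensions between $1$ and $n-1$, so $D_j=D_{j+1}$ for some $j$. A block of
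$\h_{j+1}$ is contained in, or orthogonal to, each block of $\h_j$. By
continuity the equality therefore persists near $p$, and
Proposition~\ref{prop:structure} gives a twisted product.

Proposition~\ref{prop:twisted} completes (ii) and shows that the two cases
exclude each other. The last assertion is Lemma~\ref{lem:example}.
\end{proof}

In case (i), the map $C\mapsto C\cdot\xi^{[n-1]}$ is injective on $\QK$ at $p$,
and this is an open condition on $\xi^{[n-1]}$. Solving the linear system
\eqref{eq:Ricci} then expresses $\Rt$ and $R$ as universal rational functions
of $\xi^{[n+1]}$.

\begin{corollary}
Let $M$ and $\hat M$ be real analytic, and let $p\in M_0$ be a point near which
$M$ is not a twisted product. Any $G$-isomorphism $T_pM\to T_{\hat p}\hat M$
that matches all the $\Nt^j\xi$ extends to a local isomorphism of almost
quaternion-Hermitian manifolds.
\end{corollary}

\begin{proof}
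The rational formula holds near both points. Differentiating it shows that all
covariant derivatives of $T$ and $\Rt$ are matched. For analytic connections
this implies that the map extends to a local affine isomorphism
\cite[Ch.~VI, \S7]{Kobayashi-Nomizu}. Such a map preserves the parallel tensors
$g$ and $\Omega$.
\end{proof}

For one class no derivatives are needed at all.

\begin{corollary}
Let $M$ be connected and of class $\Lambda^3_0E\,S^3H$, with $n\geqslant3$, and
suppose that $M$ is not quaternionic K\"ahler. Then $\Nt\xi$ is a universal
quadratic function of $\xi$, the tensor $\xi$ has no zeros, and the Ricci
tensor is a rational function of $\xi$ alone. If the stabiliser of $\xi_p$ has
no block, then $\xi_p$ determines the germ of $M$ at $p$ within this class.
\end{corollary}

\begin{proof}
We have $\Nt\xi\in(\Lambda^4_0E+V^{211}+\Lambda^2_0E)(S^4H+S^2H)$. Three of
these six modules were treated in Theorem~\ref{thm:tensorial}, where each was
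found to have a relation that is non-zero on $\V\otimes33$. The others are
$\Lambda^4_0E\,S^4H$, $\Lambda^4_0E\,S^2H$ and $V^{211}S^4H$, and do not occur
in $\FCur$. By \eqref{eq:Young}, the exchange of the first two indices has
diagonal entries $-1$, $\frac13$, $\frac13$ on them. So skewing is injective on
each, and \eqref{eq:basic} makes these components quadratic in $\xi$ too.

In a parallel frame along a curve, $\xi$ thus satisfies a universal ordinary
differential equation that has zero as a solution. So $\xi$ has no zeros, and
Theorem~\ref{thm:second}(i) gives the Ricci tensor. If there is no block, then
$\Rt$ is also a universal function of $\xi$ near $p$. Hence $\xi_p$ determines
$T$ and $\Rt$ in parallel frames along the $\Nt$-geodesics from $p$. By
Cartan's structure equations in normal coordinates, these determine the
connection and the parallel form $\Omega$ near $p$.
\end{proof}

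\begin{remark}
The first example of this class, on $\mathit{SO}(7)/\mathit U(3)$, was found in
\cite{Cabrera-S:twistor}. Compact examples exist for every $n\geqslant3$. Let
$\Gamma=\mathit{SU}(2)\times T^{n-3}$, with Lie algebra $\lie k$, and give
$\Gamma^5/\Delta\Gamma$ the normal metric with five equal factors. Its tangent
space is $\lie k\otimes\mathbb R^4$, where
$\mathbb R^4=\{\sum t_i=0\}\subset\mathbb R^5$. Write
$\mathbb R^4\otimes\mathbb C=H'H$ and $E=\lie k\otimes H'$. The canonical
connection preserves this structure. Its torsion is, up to sign, the tensor
product of the Cartan three-form with the trace-free cubic $\sum t_i^3$. It is
therefore a non-zero element of
$\Lambda^3\lie k\otimes S^3H'\otimes S^3H\subset\Lambda^3_0E\,S^3H$.
\end{remark}

\end{document}
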